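\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert_{\alpha,1}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the representation theorem for H\"older continuous processes with a small ball property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mishura and Shevchenko on adapted integral representations with respect to H\"older continuous processes satisfying a small ball estimate. The integrand is defined by one linear recursion, with no auxiliary divergent integral and no case distinction. A variant of the argument lowers the H\"older exponent required of the claim to its optimal threshold. For Gaussian integrators, two-sided bounds on the incremental variance turn out to be sufficient.
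\end{abstract}

\begin{keyword}
integral representation\sep generalized Lebesgue--Stieltjes integral\sep small ball estimate\sep quasi-helix
\MSC[2010] 60H05 \sep 60G15 \sep 60G22
\end{keyword}

\maketitle

\section{Introduction}

An investor who trades an asset with price $X=\{X_t,t\in[0,1]\}$ replicates a claim $\xi$ at zero cost by finding an adapted process $\psi$ with
\begin{equation}\label{eq:rep}
\xi=\int_0^1\psi_t\,dX_t .
\end{equation}
Here and below the underlying filtration $(\mathcal F_t)_{t\in[0,1]}$ satisfies the usual conditions. For functionals of a Wiener process, the existence of $\psi$ is due to It\^o in the centered square integrable case and to Dudley \cite{dudley} in general.

For fractional Brownian motion with Hurst index $H>1/2$, Mishura, Shevchenko and Valkeila \cite{msv} obtained \eqref{eq:rep} whenever $\xi$ is the terminal value of an adapted H\"older continuous process $Z$. Other integrators and continuous integrands were treated in \cite{vita,sv1,sv2}. Mishura and Shevchenko \cite[Theorem~2.1]{ms} then proved a general theorem, which requires of $X$ only H\"older continuity and a small ball estimate with arbitrary exponents. The later papers \cite{ss,bms} concern log-H\"older claims and bounded integrands for particular Gaussian processes.

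For H\"older continuous integrators, all these proofs follow $Z$ along times $t_n\uparrow1$ by switching between two strategies. The first trades until it has earned the latest increment of $Z$, and may run out of time. The second repairs such a failure by means of an auxiliary integrand whose integral diverges, and this integrand needs a construction of its own. The norm of the resulting process is then estimated by splitting a double integral into several regions.

The aim of this paper is to prove the theorem of \cite{ms} with a single strategy. On $[t_n,t_{n+1})$ we hold a multiple of $X_t-X_{t_n}$ until this quantity leaves a ball of \emph{deterministic} radius, and we make the multiple proportional to the current hedging error. Whether a step succeeds then depends on $X$ alone, and one successful step cancels the entire error, however large it is. Hence no repair is needed. The steps also decouple in the norm estimate, which reduces to one elementary inequality.

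Several ingredients are borrowed. Tracking along a sequence of times, combined with the Borel--Cantelli lemma, comes from \cite{dudley,msv}, and aiming at the current error appears in \cite{sv2}. The quadratic gain is the familiar arbitrage for such processes \cite{shiryaev}, and it was applied to representations in \cite{ss,bms}. Stopping at a deterministic radius occurs in the auxiliary constructions of \cite{msv,ms}. Our observation is that a step of this kind, once rescaled by the error, does the work of both strategies.

The complete proof occupies Section~\ref{sec:main}; the remaining sections are supplements. In Section~\ref{sec:sharp} we weaken the assumption on $Z$ and show that the new threshold cannot be lowered. In Section~\ref{sec:gauss} we turn to Gaussian processes and recover the representation result of \cite{ms} for them.

\section{Representation theorem for H\"older continuous processes satisfying small ball estimates}\label{sec:main}

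We work under the assumptions of \cite{ms} on an adapted process $X$.
\begin{itemize}
\item[$(H)$] For some $\theta\in(1/2,1]$, almost all paths of $X$ belong to $C^\theta[0,1]$.
\item[$(S)$] There are $\lambda,\mu,K_1,K_2>0$ such that, whenever $\eps>0$ and $0\le s<s+\Delta\le1$,
$$
\Prob\Big\{\sup_{s\le t\le s+\Delta}|X_t-X_s|\le\eps\Big\}\le K_1\exp\{-K_2\eps^{-\lambda}\Delta^\mu\}.
$$
\end{itemize}

\begin{remark}
In \cite{ms} the constant $K_1$ multiplies $\eps$ in the statement of $(S)$, and multiplies the exponential when $(S)$ is applied. After a change of constants the former version implies the latter, so both are covered here.
\end{remark}

Changing processes on a null set, we assume that their H\"older continuity holds for every path. We write $[g]_\theta$ for the $\theta$-H\"older seminorm and put $L=[X]_\theta$. The letters $C$ and $C(\omega)$ denote finite constants, deterministic and random respectively, that do not depend on $n$.

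Let us recall the integral \cite{zahle}. For $\alpha\in(1-\theta,1/2)$ set
$$
\norm{f}=\int_0^1\bigg(\frac{|f(s)|}{s^\alpha}+\int_0^s\frac{|f(s)-f(z)|}{(s-z)^{1+\alpha}}\,dz\bigg)ds .
$$
If $\norm f<\infty$ and $g\in C^\theta[0,1]$, the generalized Lebesgue--Stieltjes integral is $\int_0^1f\,dg=\int_0^1D_+f(s)\,D_-g(s)\,ds$, where
\begin{align*}
D_+f(s)&=\frac1{\Gamma(1-\alpha)}\bigg(\frac{f(s)}{s^\alpha}+\alpha\int_0^s\frac{f(s)-f(z)}{(s-z)^{1+\alpha}}\,dz\bigg),\\
D_-g(s)&=\frac1{\Gamma(\alpha)}\bigg(\frac{g(1)-g(s)}{(1-s)^{1-\alpha}}+(1-\alpha)\int_s^1\frac{g(z)-g(s)}{(z-s)^{2-\alpha}}\,dz\bigg).
\end{align*}
Since $|D_-g|\le C[g]_\theta$, we have
\begin{equation}\label{eq:bound}
\Big|\int_0^1f\,dg\Big|\le C[g]_\theta\norm f .
\end{equation}
In particular, if a pointwise convergent series $\sum f_n$ satisfies $\sum\norm{f_n}<\infty$, then its sum has finite norm and can be integrated term by term.

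The only other fact we use is standard \cite[Theorems~2.5, 4.2.1 and 4.3.1]{zahle}. For $0\le u\le v\le 1$ and $f\in C^\theta[u,v]$, the integral of $f\ind{[u,v)}$ equals the Riemann--Stieltjes integral of $f$ over $[u,v]$, and the classical chain rule holds. Thus
\begin{equation}\label{eq:chain}
\int_0^1\ind{[u,v)}\,dX=X_v-X_u,\qquad
2\int_0^1(X-X_u)\ind{[u,v)}\,dX=(X_v-X_u)^2 .
\end{equation}

\begin{lemma}\label{lem:norm}
Let $f=(X-X_u)\ind{[u,v)}$, where $0\le u\le v\le1$. If $v-u\le\Delta$ and $|f|\le\eps$, then $\norm f\le CL^{\alpha/\theta}\Delta\,\eps^{1-\alpha/\theta}$ with $C=C(\alpha,\theta)$.
\end{lemma}

\begin{proof}
Extend $f$ by zero to $\mathbb R$. As $s^{-\alpha}\le\int_s^\infty h^{-1-\alpha}dh$,
\begin{equation}\label{eq:modulus}
\norm f\le\int_0^\infty\frac{w(h)}{h^{1+\alpha}}\,dh,\qquad\text{where } w(h)=\int_{\mathbb R}|f(s)-f(s-h)|\,ds .
\end{equation}
Clearly $w(h)\le2\Delta\eps$. On $(-\infty,v)$ the function $f$ is $\theta$-H\"older with constant $L$, so the points $s<v$ contribute at most $\Delta Lh^\theta$ to $w(h)$. The points $s\ge v$ contribute $\int_{v-h}^v|f|\le\min(h,\Delta)L\Delta^\theta\le\Delta Lh^\theta$. Hence
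$$
\norm f\le2\Delta\int_0^\infty\frac{\min(\eps,Lh^\theta)}{h^{1+\alpha}}\,dh
=2L^{\alpha/\theta}\Delta\,\eps^{1-\alpha/\theta}\int_0^\infty\frac{\min(1,x^\theta)}{x^{1+\alpha}}\,dx ,
$$
and the last integral is finite because $0<\alpha<\theta$.
\end{proof}

We can now prove the main result.

\begin{theorem}[{\cite[Theorem~2.1]{ms}}]\label{thm:main}
Suppose that $X$ satisfies $(H)$ and $(S)$. Let $\xi=Z_1$, where $Z$ is adapted, $Z\in C^\rho[0,1]$ a.s., and $\rho>\mu/(\lambda\theta)-1$. Then there are $\alpha\in(1-\theta,1/2)$ and an adapted process $\psi$ such that, almost surely, $\norm\psi<\infty$ and $\int_0^1\psi_t\,dX_t=\xi$.
\end{theorem}

\begin{proof}
Fix $a$ with $\mu/\lambda<a<\theta(1+\rho)$. The number $\kappa=1+\rho-a(1+\alpha/\theta)$ is positive at $\alpha=1-\theta$, so we can fix $\alpha\in(1-\theta,1/2)$ with $\kappa>0$. For $n\ge1$ put $t_n=1-2^{1-n}$ and $\eps_n=2^{-an}$. By $(S)$ and the Borel--Cantelli lemma, almost surely
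\begin{equation}\label{eq:exit}
\sup_{t_n\le t\le t_{n+1}}|X_t-X_{t_n}|\ge\eps_n\quad\text{for all large }n,
\end{equation}
since the $n$th inequality fails with probability at most $K_1\exp\{-K_22^{(a\lambda-\mu)n}\}$. Define
\begin{gather*}
\tau_n=\inf\{t\ge t_n:|X_t-X_{t_n}|\ge\eps_n\}\wedge t_{n+1},\\
f_n=(X-X_{t_n})\ind{[t_n,\tau_n)},\qquad \gamma_n=\eps_n^{-2}(X_{\tau_n}-X_{t_n})^2 .
\end{gather*}
Starting from $V_1=0$, let
\begin{equation}\label{eq:recursion}
V_{n+1}=V_n+\gamma_n(Z_{t_n}-V_n),\qquad \psi^{(n)}=2\eps_n^{-2}(Z_{t_n}-V_n)f_n ,
\end{equation}
and set $\psi=\sum_{n\ge1}\psi^{(n)}$. By induction $V_n$ is $\mathcal F_{t_n}$-measurable. As $f_n$ is adapted and vanishes outside $[t_n,t_{n+1})$, the process $\psi$ is adapted. By \eqref{eq:chain},
$$
\int_0^1\psi^{(n)}\,dX=\gamma_n(Z_{t_n}-V_n)=V_{n+1}-V_n .
$$

Fix $\omega$ for which \eqref{eq:exit} holds. For all large $n$ we have $\gamma_n=1$, and therefore $V_{n+1}=Z_{t_n}$. It follows that $V_n\to\xi$ and that $|Z_{t_n}-V_n|\le C(\omega)2^{-\rho n}$ for every $n$; the finitely many initial values affect only the constant. Lemma~\ref{lem:norm} now gives
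$$
\norm{\psi^{(n)}}\le C(\omega)\,\eps_n^{-2}\,2^{-\rho n}\,2^{-n}\eps_n^{1-\alpha/\theta}=C(\omega)2^{-\kappa n}.
$$
These bounds are summable. Hence $\norm\psi<\infty$ and
\[
\int_0^1\psi\,dX=\sum_{n\ge1}(V_{n+1}-V_n)=\xi. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:exit}
Assumption $(S)$ entered only through \eqref{eq:exit}, which is preserved under equivalent changes of measure. Note also that \eqref{eq:exit} and $(H)$ force $a\ge\theta$. Since this applies to every $a>\mu/\lambda$, we have $\mu/\lambda\ge\theta$, as observed in \cite{ms}. In particular, $\rho>0$.
\end{remark}

\section{The optimal H\"older exponent}\label{sec:sharp}

The threshold in Theorem~\ref{thm:main} equals $(\mu/\lambda-\theta)/\theta$. The denominator can be removed by keeping the recursion \eqref{eq:recursion} and letting $f_n$ trade on all dyadic scales at once. The idea of mixing strategies over scales is familiar from Vovk \cite{vovk}, and dyadic expansions of pathwise integrals from \cite{ckr}.

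\begin{theorem}\label{thm:sharp}
The conclusion of Theorem~\ref{thm:main} holds for every $\rho>\mu/\lambda-\theta$.
\end{theorem}

\begin{proof}
Take $a\in(\mu/\lambda,\theta+\rho)$, and then $\alpha\in(1-\theta,1/2)$ such that $\kappa=1+\rho-a-\alpha>0$. Define $t_n$ and $\eps_n$ as before, so that \eqref{eq:exit} holds.

Fix $n$, and let $\mathcal D_j$ be the partition of $[t_n,t_{n+1})$ into $2^j$ equal intervals. For $I=[u,v)$, denote its left and right halves by $I^-$ and $I^+$, and write $X^t(I)=X_{v\wedge t}-X_{u\wedge t}$. Put
$$
Q_j(t)=\sum_{I\in\mathcal D_j}X^t(I)^2,\qquad G(t)=\sum_{j\ge0}Q_j(t).
$$
Since $Q_j\le L^22^{-(2\theta-1)j}$, the process $G$ is continuous and adapted. Moreover, $G(t_n)=0$ and $G(t)\ge Q_0(t)=(X_t-X_{t_n})^2$ on $[t_n,t_{n+1}]$. Let
\begin{gather*}
\tau=\inf\{t\ge t_n:G(t)\ge\eps_n^2\}\wedge t_{n+1},\qquad\gamma_n=\eps_n^{-2}G(\tau),\\
f_n=\sum_{j\ge0}(j+1)\sum_{I\in\mathcal D_j}X^\tau(I^-)\,\ind{I^+\cap[0,\tau)} .
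\end{gather*}
Then $\gamma_n\le1$, and $\gamma_n=1$ for all large $n$ by \eqref{eq:exit}. The series for $f_n$ converges uniformly by $(H)$. It is adapted, because for $t\in I^+\cap[0,\tau)$ the coefficient $X^\tau(I^-)$ is an increment of $X$ completed by time $t$.

Inequality \eqref{eq:modulus}, with $w(h)=2\min(h,|J|)$, shows that $\norm{\ind J}\le C|J|^{1-\alpha}$ for any interval $J$. By the Cauchy--Schwarz inequality,
$$
\sum_{I\in\mathcal D_j}|X^\tau(I^-)|\le2^{j/2}Q_{j+1}(\tau)^{1/2}\le2^{j/2}\eps_n .
$$
As $\alpha<1/2$, the norms of the terms of $f_n$ are summable, and
\begin{equation}\label{eq:dyadicnorm}
\norm{f_n}\le C\eps_n\sum_{j\ge0}(j+1)2^{j/2}2^{-(1-\alpha)(n+j)}\le C\eps_n2^{-(1-\alpha)n}.
\end{equation}
We integrate term by term, use $2xy=(x+y)^2-x^2-y^2$, and sum by parts:
\begin{align*}
2\int_0^1f_n\,dX&=\sum_{j\ge0}(j+1)\sum_{I\in\mathcal D_j}2X^\tau(I^-)X^\tau(I^+)\\
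&=\sum_{j\ge0}(j+1)\big(Q_j(\tau)-Q_{j+1}(\tau)\big)=G(\tau)=\gamma_n\eps_n^2 .
\end{align*}

Now define $V_n$ and $\psi^{(n)}$ by \eqref{eq:recursion}. Again $\int_0^1\psi^{(n)}dX=V_{n+1}-V_n$, and $V_{n+1}=Z_{t_n}$ for all large $n$. By \eqref{eq:dyadicnorm},
$$
\norm{\psi^{(n)}}\le C(\omega)\,\eps_n^{-1}2^{-\rho n}2^{-(1-\alpha)n}=C(\omega)2^{-\kappa n},
$$
so $\psi=\sum\psi^{(n)}$ is as required.
\end{proof}

\begin{remark}
For integrands with $\norm\psi<\infty$ and $\alpha>1-\theta$, the threshold $\mu/\lambda-\theta$ cannot be lowered. The following example is in the spirit of \cite[Example~3.4]{msv}.

Let $X$ be a fractional Brownian motion with Hurst index $H>\theta>1/2$. It satisfies $(S)$ with $\lambda=1/H$ and $\mu=1$; see \cite{lishao}. Let $0<\rho<H-\theta$. Take independent symmetric signs $\eta_n$, independent of $X$, and the usual filtration generated by $X$ in which $\eta_n$ is revealed at time $t_n$. Let $Z_0=0$, and let $Z$ be linear on $[t_n,t_{n+1}]$ with increment $2^{-\rho n}\eta_n$. Then $Z$ is adapted and $\rho$-H\"older, since $\sum_n2^{-\rho n}\min(1,2^nh)\le Ch^\rho$.

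Suppose that $Z_1=\int_0^1\psi\,dX$ for a measurable adapted $\psi$ with $\norm\psi<\infty$. The variable $U_n=\int_0^1\psi_t\,dX_{t\wedge t_n}$ is $\mathcal F_{t_n}$-measurable, because $D_-X_{\cdot\wedge t_n}$ vanishes after $t_n$. For $H'\in(\theta+\rho,H)$, inequality \eqref{eq:bound} gives
$$
|Z_1-U_n|\le C[X]_{H'}(1-t_n)^{H'-\theta}\norm\psi=o(2^{-\rho n})\quad\text{a.s.}
$$
On the other hand, $Z_1-U_n$ is the sum of $2^{-\rho(n+1)}\eta_{n+1}$ and a variable independent of $\eta_{n+1}$. Hence $\Prob\{|Z_1-U_n|\ge2^{-\rho(n+1)}\}\ge1/2$ for every $n$, a contradiction.
\end{remark}

\section{Representation results for Gaussian processes}\label{sec:gauss}

For a Gaussian process, \eqref{eq:exit} can be checked by looking at one increment per interval, so no small ball theory is required.

\begin{theorem}\label{thm:gauss}
Let $X$ be an adapted continuous centered Gaussian process such that
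$$
C_1|t-s|^{2H_1}\le\E(X_t-X_s)^2\le C_2|t-s|^{2H_2},\qquad s,t\in[0,1],
$$
where $C_1,C_2>0$ and $1/2<H_2\le H_1\le1$. Let $\xi=Z_1$ for an adapted process $Z\in C^\rho[0,1]$ with $\rho>H_1-H_2$. Then \eqref{eq:rep} holds a.s.\ with an adapted $\psi$ such that $\norm\psi<\infty$ for some $\alpha\in(1-H_2,1/2)$.
\end{theorem}

\begin{proof}
Choose $\theta\in(1/2,H_2)$ and $a$ with $H_1<a<\theta+\rho$. The Kolmogorov--Chentsov theorem gives $(H)$. Bounding the Gaussian density by its maximum, we get
$$
\Prob\{|X_{t_{n+1}}-X_{t_n}|<2^{-an}\}\le C_1^{-1/2}2^{-(a-H_1)n}.
$$
This is summable, so \eqref{eq:exit} holds. The proof of Theorem~\ref{thm:sharp} uses $(S)$ for nothing else, and therefore applies.
\end{proof}

\begin{remark}
Theorem~4.1 of \cite{ms} assumes in addition that the increments are nonnegatively correlated, that $0<2H_1-1<H_2$, and that
$$
\rho>\rho_0=\frac{(1+H_2)(H_1-H_2)}{H_2+1-2H_1};
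$$
its range for $\alpha$ presupposes $H_2>1/2$. The denominator lies in $(0,H_2)$, so $\rho_0\ge H_1/H_2-1$. For $\rho>\rho_0$ we may thus choose $H_1<a<\theta(1+\rho)$ above, and that theorem follows already from the argument of Section~\ref{sec:main}.
\end{remark}

\subsection{Examples}

When $H_1=H_2>1/2$, that is, for quasi-helices, every $\rho>0$ is admissible in Theorem~\ref{thm:gauss}. This covers fractional Brownian motion and subfractional Brownian motion \cite{bojdecki} with $H>1/2$, as well as bifractional Brownian motion \cite{houdre} with $HK>1/2$. The sign of the incremental covariance need not be checked in any of these cases.

\end{document}
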